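\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Zo}{{\mathcal{Z}_0}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Circ}{\mathcal{C}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\C}{\ensuremath{\mathrm{C}^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}

\title[A direct proof of homotopy rigidity]
{A direct proof of homotopy rigidity for $\Zo$-stable $\C$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castillejos, Debets and Szab\'o that trace-preserving homotopy equivalence implies isomorphism for simple separable nuclear $\Zo$-stable $\C$-algebras. The classification of $KK$-contractible $\C$-algebras, on which the original proof rests, is replaced by a Hahn--Banach argument and a computation with circular elements.
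\end{abstract}

\maketitle

\section*{Introduction}

The classification of simple separable nuclear $\mathcal Z$-stable $\C$-algebras by $K$-theory and traces is carried out under the Universal Coefficient Theorem (UCT). Rigidity theorems avoid this hypothesis by assuming a closer relation between the two algebras. Homotopy equivalent stable Kirchberg algebras are isomorphic by the Kirchberg--Phillips theorem \cite{Phi00}, and Schafhauser \cite{Sch24} proved a rigidity theorem for unital finite algebras. Castillejos, Debets and Szab\'o \cite{CDS} obtained one for algebras that absorb the stably projectionless algebra $\Zo$ of \cite{GL20}. It is Theorem~A below.

Their proof has two parts. First, maps that agree on traces become approximately unitarily equivalent after tensoring with the Razak--Jacelon algebra $\W$. Second, a telescoping argument going back to Phillips \cite{Phi97} (see also \cite[Lemma 5.10]{Sza21}) uses the homotopy to pass from $\W$ to $\Zo$. Nearly all of the difficulty is in the first part, which is quoted from \cite[Theorem 6.3]{Sza21}. It depends on the classification of $KK$-contractible algebras by Elliott, Gong, Lin and Niu \cite{EGLN} and on the nuclear dimension theorem of \cite{CE}. Nawata \cite{Naw23} has another approach to $\W$-stable classification in the monotracial case. The recent preprint \cite{OAI} treats non-simple $\W$-stable algebras, using stable uniqueness theorems and ideal-related $KK$-theory.

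In this note we prove what is needed of the first part from scratch, in three steps. Let $\varphi,\psi\colon A\to B$ agree on traces.
\begin{enumerate}[(1)]
\item By the Hahn--Banach theorem, a doubly substochastic family in $B$ approximately carries each map to the other (Lemma~\ref{lem:average}).
\item Tensoring this family with circular elements exhibits $n$ copies of either map as an approximate summand of $n+1$ copies of the other (Lemma~\ref{lem:key}).
\item The discrepancy between $n$ and $n+1$ disappears after tensoring with an endomorphism of $\Zo$ that vanishes on $K_0$, because such a map can be rescaled continuously (Lemma~\ref{lem:absorb}).
\end{enumerate}
We keep the telescoping argument of \cite{CDS}, which takes a few lines in the notation below. The proof uses no $KK$-theory, stable uniqueness theorem, tracial approximation, nuclear dimension or property (SI), and $\W$ does not appear in it. Besides textbook material, we quote Robert's description of the endomorphisms of $\Zo$, which \cite{CDS} also uses, and three general results: Connes' theorem, a domination theorem of Kirchberg and R\o rdam, and the matrix model of Haagerup and Thorbj\o rnsen. They are stated in Section~\ref{sec:prelim}.

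Several of the ideas are borrowed. Passing from tracial information to norm estimates through convexity and free or Gaussian coefficients is due to Haagerup \cite{Haa14} and Haagerup--Thorbj\o rnsen \cite{HT99}, who compare projections in this way, and it was developed by Ozawa \cite{Oza13}. Step (2) is their estimate, applied in a relative commutant. Von Neumann algebraic uniqueness is combined with convexity in \cite{CGNN} and \cite{OAI}. Treating two maps as two projections is Connes' $2\times2$ matrix trick, in the form used in \cite{MS14,Gab20}. The nilpotent elements in Lemma~\ref{lem:unitary} follow \cite{Ror91,Rob16}. What we add is the two-sided averaging in (1) and its combination with (2) and (3).

\begin{theoremA}[\cite{CDS}]
Two simple, separable, nuclear, $\Zo$-stable $\C$-algebras that are trace-preservingly homotopy equivalent are isomorphic.
\end{theoremA}

\section{Preliminaries}\label{sec:prelim}

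\subsection{Notation}

For a $\C$-algebra $D$, we write $D^\dagger$ for the forced unitisation, $D_\infty=\ell^\infty(D)/c_0(D)$ for the sequence algebra, and $V(D)$ for the Murray--von Neumann semigroup with its algebraic preorder. The symbol $\approx_{\mathrm u}$ denotes approximate unitary equivalence by unitaries in $1+D$, and $a\approx_\varepsilon b$ means $\|a-b\|\le\varepsilon$. Maps $\varphi,\psi\colon A\to B$ \emph{agree on traces} if $\tau\circ\varphi=\tau\circ\psi$ on $A_+$ for each densely defined lower semicontinuous trace $\tau$ on $B$. Every tensor product below has at most one non-nuclear factor, so its minimal and maximal norms coincide.

For $^*$-homomorphisms $\alpha,\beta\colon C\to D$ and a finite set $F\subset C$, put
\[
d_F(\alpha,\beta)=\inf_v\,\max_{c\in F}\,\max\bigl\{\|v\alpha(c)v^*-\beta(c)\|,\ \|v^*\beta(c)v-\alpha(c)\|\bigr\},
\]
where $v$ runs over the contractions in $D$. Allowing multipliers gives the same infimum. We write $\alpha\sim\beta$ if $d_F(\alpha,\beta)=0$ for all $F$. This is approximate Murray--von Neumann equivalence \cite{Gab20}, and it can be checked on any set with dense span. The following facts are immediate from the definition.
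\begin{enumerate}[(D1)]
\item $d_F$ is a pseudometric bounded by $\max_{c\in F}\|\alpha(c)-\beta(c)\|$. It does not increase when both maps are followed by the same $^*$-homomorphism.
\item $d_F(\alpha\oplus\alpha',\beta\oplus\beta')\le\max\{d_F(\alpha,\beta),d_F(\alpha',\beta')\}$.
\item $d_{F\otimes G}(\alpha\otimes\gamma,\beta\otimes\gamma)\le d_F(\alpha,\beta)$ if $G$ consists of contractions.
\item If $\alpha_n,\beta_n\colon C\to D_n$ induce $\sim$-equivalent maps into $\prod D_n/\bigoplus D_n$, then $d_F(\alpha_n,\beta_n)\to0$ for all $F$.
\end{enumerate}
The corner inclusion $D\subset D\otimes\K$ preserves $d_F$. We therefore stabilise codomains whenever convenient, and identify $M_n(\K)$ and $\K\otimes\K$ with $\K$. Up to $\sim$, direct sums are then commutative and associative, and tensor products distribute over them.

\subsection{Robert's theorem and the endomorphisms of $\Zo$}

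The algebra $\Zo$ is a simple separable nuclear inductive limit of one-dimensional noncommutative CW complexes with trivial $K_1$. It has stable rank one, its traces are the multiples of one tracial state, and $K_0(\Zo)=\mathbb Z$ pairs trivially with them \cite{GL20}. A $^*$-homomorphism $\Zo\to\Zo\otimes\K$ has \emph{type} $(k,\lambda)$ if it multiplies $K_0$ by $k$ and the trace by $\lambda$, where $\K$ carries its unnormalised trace.

We need only the following case of Robert's classification \cite[Theorem 1.0.1]{Rob12}. It is read off from $\mathrm{Cu}^\sim(\Zo)=\mathbb Z\sqcup(-\infty,\infty]$ (see \cite[Theorem 6.11]{RS21}), on whose two parts a map of type $(k,\lambda)$ acts by $k$ and by $\lambda$.

\begin{theorem}[Robert]\label{thm:Robert}
For every $k\in\mathbb Z$ and $\lambda>0$ there is a $^*$-homomorphism $\theta_{k,\lambda}\colon\Zo\to\Zo\otimes\K$ of type $(k,\lambda)$, unique up to $\approx_{\mathrm u}$. If $\lambda\le1$, it can be chosen with range in $\Zo$. For every $m\geq1$ there is a $^*$-homomorphism $\gamma_m\colon M_m(\Zo)\to\Zo$ whose restriction to the upper left corner has type $(1,1/m)$.
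\end{theorem}

We abbreviate $\omega_\lambda=\theta_{0,\lambda}$. By uniqueness,
\begin{equation}\label{eq:rules}
\theta_{1,1}\sim\id_\Zo,\qquad
\theta_{k,\lambda}\oplus\theta_{l,\mu}\sim\theta_{k+l,\lambda+\mu},\qquad
(\theta_{1,\lambda}\otimes\id_\K)\circ\omega_\mu\sim\omega_{\lambda\mu}.
\end{equation}

\begin{lemma}\label{lem:cont}
For each finite $G\subset\Zo$, we have $d_G(\theta_{k,\lambda},\theta_{k,\mu})\to0$ as $\mu/\lambda\to1$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Since $\Zo\otimes\K$ is separable and $(0,\infty)$ is uncountable, there are $\kappa<\kappa'$ with $\omega_\kappa(z)\approx_\varepsilon\omega_{\kappa'}(z)$ for $z\in G$. By \eqref{eq:rules} and (D1), $d_G(\omega_{s\kappa},\omega_{s\kappa'})\le\varepsilon$ for all $s>0$. If $1<\mu/\lambda<\kappa'/\kappa$, take $s=(\mu-\lambda)/(\kappa'-\kappa)$, so that $s\kappa<\lambda$. Adding $\theta_{k,\lambda-s\kappa}$ to both maps gives $d_G(\theta_{k,\lambda},\theta_{k,\mu})\le\varepsilon$.
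\end{proof}

\subsection{Three general results}

The first is a standard consequence of Connes' theorem that injective von Neumann algebras are hyperfinite.

\begin{theorem}[{\cite[Proposition 2.1]{CGNN}}]\label{thm:Connes}
Let $A$ be nuclear and $M$ a finite von Neumann algebra. If $^*$-homomorphisms $\varphi,\psi\colon A\to M$ agree on all normal tracial states, there is a net of unitaries $u_\nu\in M$ with $\|u_\nu\varphi(a)u_\nu^*-\psi(a)\|_{2,\tau}\to0$ for all $a\in A$ and all normal tracial states $\tau$.
\end{theorem}

The reference takes $M$ countably decomposable; any finite von Neumann algebra is a product of such algebras. The second result is a special case of \cite[Theorem 3.3]{Gab20}, which follows \cite[Proposition 4.2]{KR05} and is proved by a Hahn--Banach argument.

\begin{theorem}[Kirchberg--R\o rdam]\label{thm:KR}
Let $A$ be nuclear and let $\psi,\rho\colon A\to M$ be $^*$-homomorphisms into a $\C$-algebra. If $\psi(a)$ is full in $M$ for all nonzero $a\in A_+$, then $\rho$ is a point-norm limit of finite sums $\sum_i y_i^*\psi(\cdot)y_i$ with $y_i\in M$.
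\end{theorem}

For the third, label the generating isometries of the Cuntz algebra $\Oinf$ as $\ell_{ijk}$ and $r_{ijk}$, with $i,j,k\in\mathbb N$. Their ranges are mutually orthogonal. The elements $\ell_{ijk}+r_{ijk}^*$ are Voiculescu's free circular family: their real and imaginary parts form a free semicircular family. Let $\Circ\subset\Oinf$ be the unital $\C$-algebra they generate. Strong convergence of Gaussian random matrices gives the following.

\begin{theorem}[{Haagerup--Thorbj\o rnsen \cite[Theorem A]{HT05}}]\label{thm:HT}
There is a unital $^*$-homomorphism $\Circ\to\prod_m M_m(\mathbb C)/\bigoplus_m M_m(\mathbb C)$.
\end{theorem}

\section{The main result}

Call a finite family $(x_i)$ in a $\C$-algebra \emph{doubly substochastic} if $\|\sum x_i^*x_i\|\le1$ and $\|\sum x_ix_i^*\|\le1$. The first lemma is the only place where the hypothesis on traces is used.

\begin{lemma}\label{lem:average}
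Let $A$ and $B$ be simple, separable and nuclear, and let $\varphi,\psi\colon A\to B$ be nonzero $^*$-homomorphisms that agree on traces. For every finite $F\subset A$ and $\varepsilon>0$ there is a doubly substochastic family $(x_i)$ in $B$ with
\begin{equation}\label{eq:average}
\sum_i x_i^*\psi(a)x_i\approx_\varepsilon\varphi(a),\qquad
\sum_i x_i\varphi(a)x_i^*\approx_\varepsilon\psi(a),\qquad a\in F.
\end{equation}
\end{lemma}

\begin{proof}
After scaling and a small perturbation, $F$ consists of contractions in $A_0=\overline{eAe}$, where $e,f\in A_+$ satisfy $fe=e\ne0$.

The tuples of differences in \eqref{eq:average}, as $(x_i)$ varies, form a convex subset of $B^{2|F|}$: mix two families as $(\sqrt t\,x_i)\cup(\sqrt{1-t}\,x'_j)$. By the Hahn--Banach theorem it suffices to make these differences small weakly. Moreover, the doubly substochastic families of length $n$ form the unit ball of the subspace of $M_n(B)\oplus M_n(B)$ consisting of pairs (column, row) with the same entries. By Goldstine's theorem and convexity, this ball is strong$^*$ dense in the corresponding ball over $B^{**}$. So it suffices to make the differences weak$^*$ small using families in $B^{**}$.

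Let $P\in B^{**}$ be the support projection of $\varphi(e)+\psi(e)$. Regard $\varphi$ and $\psi$ as maps from the nuclear algebra $A_0$ to $M=PB^{**}P$. They have two properties.
\begin{enumerate}[(a)]
\item They agree on normal tracial states of $M$. Indeed, such a state extends to a normal semifinite trace on $B^{**}$. The restriction of the latter to $B$ is lower semicontinuous and finite on $\varphi(e)\neq0$, hence densely defined by simplicity.
\item For nonzero $a\in A_0$, both $\varphi(a)$ and $\psi(a)$ are full in $M$. Indeed, the norm closed ideal of $B^{**}$ generated by either one contains $B$, hence $\varphi(f)$ and $\psi(f)$. So it contains the support projections of $\varphi(e)$ and $\psi(e)$, and their supremum $P$.
\end{enumerate}
We may treat the finite and the properly infinite summand of $M$ separately and take the union of the two families.

If $M$ is finite, a single unitary from Theorem~\ref{thm:Connes} works, by (a). Here we use that the seminorms $\|\cdot\|_{2,\tau}$ are unitarily invariant and give the strong topology on bounded sets.

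If $M$ is properly infinite, choose isometries $s_1,s_2,\ldots\in M$ with orthogonal ranges and put $\rho=\sum_j s_j\varphi(\cdot)s_j^*$, a strongly convergent sum. Let $\delta>0$. By (b) and Theorem~\ref{thm:KR}, there are finitely many $y_i\in M$ with
\[
\sum_i y_i^*\psi(a)y_i\approx_\delta\rho(a)\quad(a\in F),\qquad \Bigl\|\sum_i y_i^*y_i\Bigr\|\le1+\delta.
\]
(For the norm bound, take a positive contraction $h\in A_0$ that is almost a unit for $F$, apply the theorem on $hFh\cup\{h^2\}$, and replace $y_i$ by $\psi(h)y_i$.) For large $N$, the elements $x_{ij}=N^{-1/2}y_is_j$ with $j\le N$ satisfy
\[
\sum x_{ij}^*\psi(a)x_{ij}\approx_\delta\varphi(a),\qquad
\Bigl\|\sum x_{ij}^*x_{ij}\Bigr\|\le1+\delta,\qquad
\Bigl\|\sum x_{ij}x_{ij}^*\Bigr\|\le\frac1N\Bigl\|\sum y_iy_i^*\Bigr\|\le\delta.
\]
Exchanging $\varphi$ with $\psi$ and taking adjoints gives a second family, which satisfies the second relation in \eqref{eq:average} up to $\delta$ and has the two norm bounds reversed. The union of the two families, divided by $\sqrt{1+2\delta}$, is doubly substochastic and satisfies \eqref{eq:average} up to $4\delta$.
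\end{proof}

For a projection $p$ over a $\C$-algebra $E$, write $p\otimes\omega_\lambda$ for the map $z\mapsto p\otimes\omega_\lambda(z)$ from $\Zo$ to $E\otimes\Zo\otimes\K$. Up to $\sim$, it depends only on the class of $p$ in $V(E)$, and it is additive in both $p$ and $\lambda$.

\begin{lemma}\label{lem:absorb}
If $p,q\in V(E)$ satisfy $np\le(n+1)q$ and $nq\le(n+1)p$ for all $n\geq1$, then $p\otimes\omega_1\sim q\otimes\omega_1$.
\end{lemma}

\begin{proof}
Fix $n$ and write $(n+1)p=nq+r$. Then $nq+r\le nq+2q$. Applying this $n$ times gives $nq+nr\le3nq$. So for some $s\in V(E)$,
\[
3nq=nr+s,\qquad 3(n+1)p=3nq+3r=(n+3)r+s.
\]
By additivity,
\[
q\otimes\omega_1\sim(r\otimes\omega_{\frac13})\oplus(s\otimes\omega_{\frac1{3n}}),\qquad
p\otimes\omega_1\sim(r\otimes\omega_{\frac{n+3}{3n+3}})\oplus(s\otimes\omega_{\frac1{3n+3}}).
\]
The ratios of corresponding indices tend to $1$ as $n\to\infty$. Now apply Lemma~\ref{lem:cont} with (D2) and (D3), whose bounds do not depend on $r$ or $s$.
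\end{proof}

The next lemma takes the place of the classification of $KK$-contractible algebras.

\begin{lemma}\label{lem:key}
For $\varphi$ and $\psi$ as in Lemma~\ref{lem:average}, we have $\varphi\otimes\omega_\lambda\sim\psi\otimes\omega_\lambda$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Choose families $(x_i^{(N)})_i$ as in Lemma~\ref{lem:average} whose errors tend to $0$ for every $a\in A$ as $N\to\infty$. Define contractions in $(B\otimes\Oinf)_\infty$ by
\[
L_{jk}=\Bigl(\sum_i x_i^{(N)}\otimes\ell_{ijk}\Bigr)_N,\qquad
R_{jk}=\Bigl(\sum_i x_i^{(N)}\otimes r_{ijk}^*\Bigr)_N.
\]
Then $L_{jk}+R_{jk}\in(B\otimes\Circ)_\infty$. Identifying $B$ with $B\otimes1$, we have for $a\in A$
\begin{equation}\label{eq:LR}
L_{jk}^*\psi(a)L_{j'k'}=\delta_{jj'}\delta_{kk'}\varphi(a),\qquad
R_{jk}\varphi(a)R_{j'k'}^*=\delta_{jj'}\delta_{kk'}\psi(a).
\end{equation}
If a contraction $x$ satisfies $x^*\psi(\cdot)x=\varphi$, then
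\[
|\psi(a)x-x\varphi(a)|^2=\varphi(a)^*(x^*x-1)\varphi(a)\le0.
\]
Hence $\psi(a)L_{jk}=L_{jk}\varphi(a)$. The same argument for $R_{jk}^*$ gives $\psi(a)R_{jk}=R_{jk}\varphi(a)$.

Let $\pi=\diag(\varphi,\psi)\colon A\to M_2(B)$. Let $E$ be the commutant of $\pi(A)$ in $(M_2(B)\otimes\Oinf)_\infty$, modulo the ideal of elements that annihilate $\pi(A)$. Let $E_0\subset E$ be the $\C$-subalgebra of classes with a representative in $(M_2(B)\otimes\Circ)_\infty$. For an approximate unit $(h_N)$ of $A$, the sequences $\diag(\varphi(h_N),0)$ and $\diag(0,\psi(h_N))$ define projections $p,q\in E_0$. Placed in the lower left corner, $L_{jk}$ and $R_{jk}$ define elements of $qEp$ whose sum lies in $E_0$, and \eqref{eq:LR} becomes
\[
L_{jk}^*L_{j'k'}=\delta_{jj'}\delta_{kk'}\,p,\qquad R_{jk}R_{j'k'}^*=\delta_{jj'}\delta_{kk'}\,q.
\]

The $(n+1)\times n$ matrices $L=(L_{jk})$ and $R=(R_{jk})$ therefore satisfy
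\[
L^*L=(n+1)\,p\otimes1_n,\qquad RR^*=n\,q\otimes1_{n+1}.
\]
So $S=L+R$ is a matrix over $qE_0p$ with
\[
S^*S\ge(\sqrt{n+1}-\sqrt n)^2\,p\otimes1_n.
\]
The partial isometry $S(S^*S)^{-1/2}$ shows that $n[p]\le(n+1)[q]$ in $V(E_0)$. With $n\times(n+1)$ matrices instead, $SS^*$ is bounded below and we get $n[q]\le(n+1)[p]$. By Lemma~\ref{lem:absorb}, $p\otimes\omega_1\sim q\otimes\omega_1$ as maps into $E_0\otimes\Zo\otimes\K$.

Tensor this equivalence with $\id_A$ and compose with the $^*$-homomorphism
\[
A\otimes E_0\otimes\Zo\otimes\K\to(M_2(B)\otimes\Circ\otimes\Zo\otimes\K)_\infty,\qquad
a\otimes[x]\otimes z\mapsto\pi(a)x\otimes z.
\]
The two resulting maps are constant sequences, so (D4) gives
\[
\varphi\otimes1_\Circ\otimes\omega_1\sim\psi\otimes1_\Circ\otimes\omega_1.
\]
Next apply the map of Theorem~\ref{thm:HT} to the factor $\Circ$. Since $1_m\otimes\omega_1\sim\omega_m$, (D4) shows that $d_F(\varphi\otimes\omega_m,\psi\otimes\omega_m)\to0$ for every finite $F\subset A\otimes\Zo$. Finally, composing with $\id_B\otimes\theta_{1,\lambda/m}\otimes\id_\K$ yields
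\[
d_F(\varphi\otimes\omega_\lambda,\psi\otimes\omega_\lambda)\le d_F(\varphi\otimes\omega_m,\psi\otimes\omega_m)\xrightarrow{m\to\infty}0.\qedhere
\]
\end{proof}

To get an isomorphism rather than a stable isomorphism, we have to replace contractions by unitaries.

\begin{lemma}\label{lem:unitary}
Let $C$ be separable and let $\alpha,\beta\colon C\to B\otimes\Zo$ be $^*$-homomorphisms. If $\alpha\sim\beta$, then $\alpha\approx_{\mathrm u}\beta$.
\end{lemma}

\begin{proof}
We start with a standard observation.
\begin{itemize}
\item[$(*)$] Let $D$ lie in the closure of the invertibles of $D^\dagger$, and let $\alpha_n,\beta\colon C\to D$ satisfy $d_F(\alpha_n,\beta)\to0$ for all $F$. Then $\mathrm{Ad}(u_n)\circ\alpha_n\to\beta$ pointwise for some unitaries $u_n\in1+D$.
\end{itemize}
Indeed, for $\bar\alpha=(\alpha_n)$ there is a contraction $v\in D_\infty$ with $v\bar\alpha(\cdot)v^*=\beta$ and $v^*\beta(\cdot)v=\bar\alpha$. Then $|v|^{2n}\bar\alpha(\cdot)|v|^{2n}=\bar\alpha$ for all $n$, so $|v|$ acts as a unit on $\bar\alpha(C)$. Approximating the entries of $v$ by invertibles gives $v=u|v|$ for a sequence $u$ of unitaries in $D^\dagger$. Thus $u\bar\alpha(\cdot)u^*=\beta$, and multiplying by scalars puts the unitaries in $1+D$.

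It remains to check the hypothesis of $(*)$ for $D=B\otimes\Zo$. Choose $\omega_1$ with range in $\Zo$. The endomorphism
\[
\eta_n=\gamma_{n+1}\circ\diag(\id_\Zo,\omega_1,\ldots,\omega_1,0)
\]
of $\Zo$ has type $(1,\frac n{n+1})$. By Lemma~\ref{lem:cont} and $(*)$ for the stable rank one algebra $\Zo$, we may conjugate the maps $\gamma_{n+1}$ so that $\eta_n\to\id_\Zo$ pointwise. Each $x\in D$ is then the limit of $(\id_B\otimes\eta_n)(x)$, which is the image of a matrix $\diag(x_1,\ldots,x_n,0)$ under a $^*$-homomorphism $M_{n+1}(D)\to D$. Writing $x_i=y_iz_i$, this matrix is the product of the nilpotent matrices $\sum_i e_{i,i+1}\otimes y_i$ and $\sum_i e_{i+1,i}\otimes z_i$. Nilpotent elements of $D$ are limits of invertibles in $D^\dagger$, hence so is $x$.
\end{proof}

\begin{definition}[\cite{CDS}]
Two $^*$-homomorphisms $A\to B$ are \emph{trace-preservingly homotopic} if they are the endpoints of a point-norm continuous path $(\Phi_t)_{t\in[0,1]}$ of $^*$-homomorphisms, any two of which agree on traces. The algebras $A$ and $B$ are \emph{trace-preservingly homotopy equivalent} if there are $^*$-homomorphisms $A\to B$ and $B\to A$ both of whose composites are trace-preservingly homotopic to the identity.
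\end{definition}

We now obtain the uniqueness theorem of \cite{CDS}. Nonzero traces are not required to exist.

\begin{theorem}\label{thm:maps}
Let $A$ and $B$ be simple, separable and nuclear. If $\varphi,\psi\colon A\to B$ are trace-preservingly homotopic, then $\varphi\otimes\id_\Zo\approx_{\mathrm u}\psi\otimes\id_\Zo$.
\end{theorem}

\begin{proof}
Let $(\Phi_t)$ be the homotopy. Each $\Phi_t$ is zero or isometric, so by continuity we may assume that all are nonzero. Fix finite sets of contractions $F\subset A$ and $G\subset\Zo$, and $\varepsilon>0$. Choose $n$ such that the maps $\varphi_j=\Phi_{j/n}$ satisfy $\varphi_j(a)\approx_\varepsilon\varphi_{j-1}(a)$ for $a\in F$ and $1\le j\le n$.

Put $\lambda=1/(2n+1)$ and $\theta_\pm=\theta_{\pm1,\lambda}$. By \eqref{eq:rules}, $\id_\Zo\sim\theta_+\oplus\omega_{2\lambda}^{\oplus n}$ and $\omega_{2\lambda}\sim\theta_+\oplus\theta_-$. By Lemma~\ref{lem:key}, the class of $\varphi_j\otimes\omega_{2\lambda}$ does not depend on $j$. Hence
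\begin{align*}
\varphi\otimes\id_\Zo&\sim(\varphi_0\otimes\theta_+)\oplus\bigoplus_{j=1}^{n}\varphi_j\otimes\omega_{2\lambda}
\sim\bigoplus_{j=0}^n\varphi_j\otimes\theta_+\ \oplus\ \bigoplus_{j=1}^{n}\varphi_j\otimes\theta_-,\\
\psi\otimes\id_\Zo&\sim(\varphi_n\otimes\theta_+)\oplus\bigoplus_{j=0}^{n-1}\varphi_j\otimes\omega_{2\lambda}
\sim\bigoplus_{j=0}^n\varphi_j\otimes\theta_+\ \oplus\ \bigoplus_{j=1}^{n}\varphi_{j-1}\otimes\theta_-.
\end{align*}
The right-hand sides differ by at most $\varepsilon$ on $F\otimes G$. Thus $\varphi\otimes\id_\Zo\sim\psi\otimes\id_\Zo$, and Lemma~\ref{lem:unitary} finishes the proof.
\end{proof}

Theorem~A is the $\Zo$-stable case of the last result.

\begin{theorem}\label{thm:algebras}
If simple, separable, nuclear $\C$-algebras $A$ and $B$ are trace-preservingly homotopy equivalent, then $A\otimes\Zo\cong B\otimes\Zo$.
\end{theorem}

\begin{proof}
Let $\varphi\colon A\to B$ and $\psi\colon B\to A$ implement the equivalence. By Theorem~\ref{thm:maps}, both composites of $\varphi\otimes\id_\Zo$ and $\psi\otimes\id_\Zo$ are approximately unitarily equivalent to the identity, through unitaries in the unitisations. Elliott's intertwining argument \cite[Corollary 2.3.4]{Ror02} gives the isomorphism.
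\end{proof}

\begin{remark}
We compare Lemma~\ref{lem:key} with the result it replaces. The classification in \cite{EGLN} also constructs an isomorphism from an isomorphism of scaled trace cones, and we do not recover that statement. A homotopy equivalence already supplies maps in both directions. So only uniqueness is needed, and only for maps of the form $\varphi\otimes\omega_\lambda$. For these, the comparison in $V(E_0)$ with one extra copy is enough, which is why no $KK$-theoretic obstruction ever has to be computed.
\end{remark}

\end{document}
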